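\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\og}{\overline g}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Fibrations by non-smooth curves of arbitrary genus]
{Fibrations by non-smooth projective curves of\\
arbitrary genus in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14D06, 14G17, 14H10, 14H20}
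\keywords{Bertini--Sard theorem, moving singularities, regular non-smooth
curves, Frobenius pullbacks, universal fibrations}

\begin{abstract}
For every prime $p$ and all integers $g>\og\geq0$ we construct finitely many
morphisms of smooth varieties from which every fibration in characteristic $p$
by curves of arithmetic genus $g$ and geometric genus $\og$ arises, up to
birational equivalence, by base extension. We determine how many such morphisms
are needed, and the singularities of their general fibres.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
In characteristic zero a smooth variety cannot be fibred by singular curves.
Since the work of Zariski~\cite{Z} it has been known that this form of
Bertini's theorem is false in characteristic $p>0$: the geometric genus $\og$
of the general fibre can be smaller than its arithmetic genus $g$.
Tate~\cite{T} proved that $g-\og$ is a multiple of $(p-1)/2$.

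The exceptions have mostly been classified one genus and one characteristic at
a time. Genus one was treated by Queen~\cite{Q}, and gives the quasi-elliptic
fibrations of Bombieri and Mumford~\cite{BM}. For $p=g=2$, Simarra Ca\~nate and
St\"ohr~\cite{SS} found a fibration over $\A^5$, with smooth total space, of
which every fibration with $\og=1$ is birationally a base extension. This is
their main result \cite[Theorem~5.2]{SS}, and they proved an analogous one for
$\og=0$. In genus three there are classifications by Salom\~ao~\cite{Sa} and by
Borelli, Moreira and Salom\~ao~\cite{BMS} for $p=3$. For $p=2$, Hilario and
St\"ohr classified the fibrations by rational plane quartics~\cite{HS2} and a
class of fibrations by geometrically elliptic quartics~\cite{HS3}. General
properties of the singularities were studied in
\cite{Sti}, \cite{BS}, \cite{St}, \cite{Sh}, \cite{Sc1}, \cite{NT} and
\cite{HS1}.

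\medskip
Here we construct universal fibrations for all $p$, $g$ and $\og$, with no
hypothesis on the singularities. Put $\de_j=(p^j-1)/2$ if $p>2$, and
$\de_j=2^j-1$ if $p=2$. To each solution $m=(m_1,m_2,\dots)$ in non-negative
integers of the equation
\[
g-\og=m_1\de_1+m_2\de_2+\cdots
\]
we attach a fibration $\pi_m:Z_m\to B_m$ of irreducible smooth varieties. Its
general fibre has $m_j$ unibranch double points of singularity degree $\de_j$
for each $j$. If $p>2$, these are the cusps $y^2=x^{p^j}$
(see Theorem~\ref{E1}).

Our main result is Theorem~\ref{E2}. Every fibration with genera $(g,\og)$ is
birationally a base extension of exactly one of the $\pi_m$, and no smaller
collection of fibrations with these genera yields all the others. Thus a single
universal fibration, as in \cite{SS}, suffices precisely when $g-\og<\de_2$.
Every solution $m$ occurs already on a surface (see Corollary~\ref{E4}).

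In the last section we ask whether the bases can be affine spaces, as they are
in \cite{SS}. They are unirational if $\og=0$, and if $\og=1$ and $g\leq502$.
But for every $p\geq11$ there are geometrically elliptic cases in which no
choice of the base is unirational (see Theorem~\ref{F1}). We do not determine
the least dimension of a base in general. For the fibrations of \cite{SS} with
non-zero modular invariant we show that it is three (see Theorem~\ref{F3}).

The chain of Frobenius pullbacks of a regular curve, with its local equations
$z^p=f$, is the basic tool of \cite{Sti}, \cite{BS} and \cite{HS1}. Our method
is to drop the regularity, to let such chains vary over an arbitrary base, and
to prove that their parameter spaces are smooth and irreducible.

\section{Generic fibres and their Frobenius pullbacks}
\label{A}
\noindent
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We
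put $\ep=1$ if $p>2$ and $\ep=2$ if $p=2$, so that $\de_j=\ep(p^j-1)/2$.

A \textit{fibration} is a proper morphism $\phi:T\to B$ of irreducible smooth
$k$-varieties, almost all of whose fibres are integral curves. Its generic
fibre $C$ is a regular, geometrically integral, projective curve over $K=k(B)$.
The \textit{genera} $(g,\og)$ of $\phi$ are the arithmetic and the geometric
genus of $C\otimes_K\overline K$. The fibres are non-smooth if and only if
$\og<g$, and we always assume this. We refer to \cite[Section~1]{SS} for these
facts.

We say that $\phi$ is \textit{induced} by a fibration $\psi:T'\to B'$ if there
are a dense open subset $U\subseteq B$, a morphism $U\to B'$ and a
$U$-isomorphism $\phi^{-1}(U)\cong T'\times_{B'}U$. Equivalently, $C$ is
isomorphic to the fibre of $\psi$ over a $K$-valued point of $B'$. Then $\phi$
is birationally a base extension of $\psi$, in the sense of \cite{SS}. If
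$\phi$ and $\psi$ have the same arithmetic genus, it is enough that the fibre
be an integral curve birational to $C$, since its normalization then does not
lower the arithmetic genus.

Let $F=K(C)$. Let $C_i$ be the regular projective model of the Frobenius
pullback $F_i=KF^{p^i}$, and let $g_i$ be its arithmetic genus. The extensions
$F_i|F_{i+1}$ are purely inseparable of degree $p$, and for large $i$ the curve
$C_i$ is smooth of genus $\og$ (see \cite[Section~2]{HS1}). The \textit{type}
of $C$, and of $\phi$, is the sequence $m$ of the numbers
\begin{equation}\label{type}
m_j=\frac{(g_{j-1}-g_j)-p\,(g_j-g_{j+1})}{\de_1}\qquad(j\geq1).
\end{equation}
By results of St\"ohr~\cite{St}, which we will recover in the next section,
they are non-negative integers. They satisfy
\begin{equation}\label{part}
\textstyle\sum_j m_j\de_j=g-\og .
\end{equation}
Any solution of \eqref{part} in non-negative integers is called a \textit{type
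for} $(g,\og)$.

\section{Towers of inseparable covers}
\label{B}
\noindent
We call a morphism $X\to Y$ of noetherian $k$-schemes a \textit{$p$-cover} if
it is finite and locally free of degree $p$, and $\Omega_{X/Y}$ is an
invertible sheaf on $X$. An example is given by $\O_X=\O_Y[z]/(z^p-f)$, and
locally there are no others.

Indeed, a local ring of a geometric fibre has embedding dimension one, so it is
defined by an equation $t^a=0$. Its module of differentials is free only if $p$
divides $a$. Thus the fibre is a single point with $a=p$, and $X\to Y$ is a
homeomorphism. If $dz$ generates $\Omega_{X/Y}$ on an open set, then
$1,z,\dots,z^{p-1}$ is a basis on the fibres, and hence a basis of $\O_X$ over
$\O_Y$. The monic equation $h(z)=0$ of degree $p$ satisfies $h'(z)=0$, because
$\Omega_{X/Y}$ is free. Therefore $h=z^p-f$.

A \textit{tower} over a noetherian $k$-scheme $S$ is a sequence of $p$-covers
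\[
X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_n
\]
of flat proper $S$-schemes whose fibres are geometrically integral curves, such
that $X_n$ is smooth over $S$. We identify the topological spaces of the $X_i$,
and consider the invertible sheaves
\[
\La_i=\Omega_{X_i/X_{i+1}}\quad(i<n),\qquad \La_n=\Omega_{X_n/S}.
\]
\textit{Coordinates} on an affine open set $V$ are functions
$z_i\in A_i=\O_{X_i}(V)$ such that $dz_i$ generates $\La_i$ on $V$. They exist
locally, and they give presentations
\begin{equation}\label{pres}
A_{j-1}=A_j[z_{j-1}]/(z_{j-1}^p-f_j),\qquad f_j\in A_j\qquad(1\leq j\leq n).
\end{equation}
Let $\partial_j$ be the derivation of $A_j$ dual to $dz_j$, and put
$f_j'=\partial_jf_j$. If $z_{j-1}$ is replaced by another coordinate
$\tilde z=\sum c_az_{j-1}^a$ with $c_a\in A_j$, then $f_j$ is replaced by
$\tilde f=\sum c_a^pf_j^a$, and
\begin{equation}\label{trans}
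d\tilde f=(\partial_{j-1}\tilde z)^p\,df_j\quad\text{in }\La_j .
\end{equation}
Hence the local equations $f_j'=0$ define a closed subscheme $D_j\subset X_j$
that does not depend on the coordinates. Its formation commutes with base
change.

\begin{prop}\label{B1}
The scheme $X_i$ is smooth over $S$ exactly outside $D_{i+1}\cup\dots\cup D_n$,
and there $X_i\to X_{i+1}$ is the relative Frobenius morphism. The $D_j$ are
Cartier divisors, finite and flat over $S$. A tower of given length is
determined by $X_0$.
\end{prop}

\begin{proof}
Locally $X_i$ is cut out by the equations $z_{j-1}^p=f_j$, $j>i$, in the smooth
$S$-scheme $\Spec A_n[z_i,\dots,z_{n-1}]$. In the Jacobian matrix with respect
to $z_i,\dots,z_n$ the first column vanishes. The other columns form a
triangular matrix with diagonal $f'_{i+1},\dots,f'_n$, up to sign. This gives
the smooth locus. The fibres are generically smooth, so $f_j'$ does not vanish
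identically on any fibre, and the assertion on $D_j$ follows.

Where $X_i$ is smooth, $z_i$ is an \'etale coordinate. Then
$1,z_i,\dots,z_i^{p-1}$ is a basis of $\O_{X_i}$ both over $\O_{X_{i+1}}$ and
over its subring $\O_{X_i^{(p)}}$, so the two rings agree. Thus the subsheaves
$\O_{X_i}\subseteq\O_{X_0}$ are determined on the smooth locus of $X_0$.
Locally this locus is the complement of the zeros of the non-zero-divisor
$(f_1'\cdots f_n')^{p^n}\in A_n$. Since $\O_{X_0}/\O_{X_i}$ is locally free
over $\O_{X_n}$, the subsheaves are determined everywhere.
\end{proof}

The next computation adapts Schr\"oer's proof~\cite{Sc2} of Tate's theorem to
curves that need not be regular. Compare also the formula for Jacobian numbers
in \cite{NT}.

\begin{prop}\label{B2}
For a tower over a field, let $g_i$ be the arithmetic genus of $X_i$, and put
$\og=g_n$. Then $\deg D_j=\ep m_j$ with integers $m_j\geq0$, and
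\[
\deg\La_i=2\og-2-\ep\sum_{j>i}m_j,\qquad
g_i=\og+\sum_{j>i}m_j\de_{j-i}.
\]
In particular \eqref{type} and \eqref{part} hold, if we put $g=g_0$, and
$g_i=\og$ for $i>n$.
\end{prop}

\begin{proof}
Let $\rho:X_{j-1}\to X_j$ be the cover, and put $\lambda_i=\deg\La_i$. By
\eqref{trans} we have $\rho^*\La_j(-D_j)\cong\La_{j-1}^{\otimes p}$. As $\rho$
has degree $p$, this gives $\lambda_{j-1}=\lambda_j-\deg D_j$. The powers of
the ideal of the diagonal filter $\rho^*\rho_*\O_{X_{j-1}}$ with quotients
$\La_{j-1}^{\otimes a}$, $0\leq a<p$. Hence $\rho_*\O_{X_{j-1}}$ has degree
$(p-1)\lambda_{j-1}/2$, and by Riemann--Roch
\[
2g_{j-1}-2=p\,(2g_j-2)-(p-1)\lambda_{j-1}.
\]
If $p=2$, it follows that all $\lambda_i$, and so all $\deg D_j$, are even.
Both formulas now follow by descending induction from $\lambda_n=2\og-2$.
\end{proof}

We call $m$ the type and $(g,\og)$ the genera of the tower. As $X_n$ is
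birational to $X_0^{(p^n)}$, the number $\og$ is the geometric genus of $X_0$.
Prolonging the tower by Frobenius morphisms adds only empty divisors $D_j$, so
the type depends only on $X_0$. The kernel of $\Omega_{X_0}\to\La_0$ is
torsion. Therefore the tangent sheaf $\Theta$ of $X_0$ satisfies
\begin{equation}\label{theta}
\Theta=\La_0^{-1},\qquad \deg\Theta=r+2-2\og,\qquad
\text{where } r=\ep\textstyle\sum_jm_j .
\end{equation}

\begin{prop}\label{B3}
If $C$ is the generic fibre of a fibration and $C_n$ is smooth, then
$C=C_0\to\dots\to C_n$ is a tower, with the type and genera of the fibration.
\end{prop}

\begin{proof}
A local ring of $C_i$ at a closed point is a discrete valuation ring, free of
rank $p$ over the corresponding local ring of $C_{i+1}$. Either the
ramification index or the residue degree equals $p$. So the ring is generated
by one element $z$, which is a local parameter or lifts a generator of the
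residue field. As $z^p\in F_{i+1}$, the morphism $C_i\to C_{i+1}$ is a
$p$-cover. The types agree by Proposition~\ref{B2}.
\end{proof}

\section{Deformations of towers in projective space}
\label{C}
\noindent
We fix $g>\og\geq0$ and a type $m$, and let $n$ be the largest index with
$m_n\neq0$. We put $e=6g-6$ if $g\geq2$, and $e=2+\ep$ if $g=1$. In both cases
we put $N=e-g$. As $e\geq2g+1$, an invertible sheaf of degree $e$ on a
geometrically integral curve of arithmetic genus $g$ is non-special and very
ample (see \cite[Theorem~1.1]{CFHR}).

Let $H$ be the open subscheme of the Hilbert scheme of $\PP^N$ formed by the
non-degenerate geometrically integral curves of degree $e$ and arithmetic genus
$g$. For such a curve $X$ the Euler sequence gives
\begin{equation}\label{euler}
h^1(X,T_{\PP^N}|_X)=0,\qquad h^0(X,T_{\PP^N}|_X)=(N+1)^2+g-1 .
\end{equation}

Let $X\to S$ be a flat projective family of geometrically integral curves of
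arithmetic genus $g$ over an irreducible variety. The non-degenerate embeddings
of degree $e$ of its fibres into $\PP^N$ form an open subscheme $\Emb(X/S)$ of
a scheme of morphisms~\cite{G}, and $\Emb(X/S)$ maps to $H$. By \eqref{euler}
it is smooth over $S$. Its fibres are $\operatorname{PGL}_{N+1}$-bundles over
the irreducible varieties $\Pic^e(X_s)$. Hence $\Emb(X/S)$ is irreducible.

\medskip
We claim that the towers of type $m$ and length $n$ whose first member is a
family of curves in $H$ are represented by a quasi-projective scheme $B_m$. Let
$X$ be the universal curve over $H$, and regard $\O_X$ as a coherent sheaf on
the projective $H$-scheme $X^{(p^n)}$. A tower is a chain of subsheaves
$\O_{X_i}$ of a pullback of this sheaf, with quotients flat over the base.
Prescribing the ranks $p^{n-i}$ and the genera $g_i$ amounts to prescribing the
Hilbert polynomials. So a tower is a point of a product of Quot
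schemes~\cite{G}.

The conditions that the subsheaves be nested subalgebras are closed, since each
of them asks that a homomorphism into a flat sheaf vanish. The resulting
schemes $X_i$ are flat, with geometrically integral fibres. By properness, it
is an open condition that $X_n$ be smooth, that the $X_i\to X_{i+1}$ be flat,
and that the $\Omega_{X_i/X_{i+1}}$ be locally generated by one element.
Finally, these modules are invertible if and only if their zeroth Fitting
ideals vanish, which is again a closed condition. This proves the claim.

Let $\X_0\to\dots\to\X_n$ be the universal tower over $B_m$, with its divisors
$\D_j\subset\X_j$. By Proposition~\ref{B1} the morphism $B_m\to H$ is injective
on $k$-points, and the images $H_m\subseteq H$ belonging to different types are
disjoint.

\medskip
Let $R'\to R$ be a surjection of local artinian $k$-algebras with residue field
$k$, whose kernel $I$ is annihilated by the maximal ideal. Let $b\in B_m(R)$.
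By the Chinese remainder theorem the corresponding tower has coordinates on an
affine open set $V$ that contains all the $D_j$ and any further given point.

We can lift the presentation \eqref{pres} step by step. We lift $A_n$ to a
smooth $R'$-algebra $\tilde A_n$, and we lift $z_n$. Once $\tilde A_j$ is
constructed, we choose \textit{any} lifting $\tilde f_j\in\tilde A_j$ of $f_j$,
and put $\tilde A_{j-1}=\tilde A_j[z_{j-1}]/(z_{j-1}^p-\tilde f_j)$. As for
curves without additional structure (cf.\ \cite[\S1]{DM}), there is no global
obstruction.

\begin{lem}\label{C1}
Each lifted presentation is the restriction to $V$ of a point of $B_m(R')$ that
lifts $b$.
\end{lem}

\begin{proof}
The complement $U$ of $D_1\cup\dots\cup D_n$ in $X_0$ is affine and smooth over
$R$. We lift it to a smooth $R'$-scheme, equipped with its sequence of relative
Frobenius morphisms. We now have two liftings of the smooth affine scheme
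$U\cap V$, and they are isomorphic. By the local argument in
Proposition~\ref{B1}, both sequences of covers consist of Frobenius morphisms
over $U\cap V$, so the isomorphism respects them. Gluing gives a tower over
$R'$. The embedding into $\PP^N$ lifts by \eqref{euler}.
\end{proof}

\begin{thm}\label{C2}
The schemes $B_m$, $\X_i$ and $\D_j$ are smooth over $k$. The space $\Def$ of
first-order deformations of a tower of type $m$ over $k$ satisfies
\[
\dim\Def-h^0(\Theta)=g+2\og-3 ,
\]
and $B_m$ has pure dimension $(N+1)^2+2g+2\og-4$, independently of $m$.
\end{thm}

\begin{proof}
By the lemma and the infinitesimal criterion, $B_m$ is smooth. Now let
$x:A_i\to R$ be an $R$-point of $\X_i$ over $b$. We lift its restriction to
$A_n$ to a point $\tilde x:\tilde A_n\to R'$. Suppose that $\tilde x$ has been
defined on $\tilde A_l$, where $l>i$. We choose a lifting $\zeta\in R'$ of
$z_{l-1}(x)$. By adding a constant from $I$ to $\tilde f_l$ we arrange that
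$\tilde f_l(\tilde x)=\zeta^p$. Then $z_{l-1}\mapsto\zeta$ extends $\tilde x$
to $\tilde A_{l-1}$. So $x$ lifts, and $\X_i$ is smooth.

For $l\geq\max(i,1)$ we are still free to add $c\,(z_l-z_l(\tilde x))$ to
$\tilde f_l$, with $c\in I$. This preserves $\tilde f_l(\tilde x)$ and changes
$\tilde f_l'(\tilde x)$ by $c$. Therefore
\begin{equation}\label{free}
\text{the values $\tilde f_l'(\tilde x)$ can be arbitrary liftings of the
values $f_l'(x)$.}
\end{equation}
Taking $i=l=j$ and the lifting $0$, we see that $\D_j$ is smooth.

Next we consider a tower over $k$, and write $f_j$ as a polynomial in
$z_j,\dots,z_{n-1}$ over $A_n$. A first-order deformation over $V$ is given
over $A_n[t]$, where $t^2=0$, by equations $z_{j-1}^p=f_j+th_j$ with
$h_j\in A_j$. This description is unique up to the substitutions
$z_i\mapsto z_i+t\xi_i$ with $\xi_i\in A_i$, where for $i=n$ we mean the
automorphism $1+t\xi_n\partial_n$ of $A_n[t]$. They leave the $p$-th powers
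unchanged, and add
\[
f_j'\,\xi_j+\sum_{i>j}\frac{\partial f_j}{\partial z_i}\,\xi_i
\]
to $h_j$. So the deformations over $V$ form the cokernel of a triangular
$k$-linear endomorphism of $A_1\oplus\dots\oplus A_n$. Its diagonal entries are
the multiplications by the $f_j'$, which are injective. Hence the cokernel has
dimension $\sum\deg D_j=r$.

All these deformations extend to the whole tower by Lemma~\ref{C1}. The
sections of $\Theta$ are multiples of $\partial_0$ and annihilate $\O_{X_1}$,
so they are precisely the infinitesimal automorphisms of the tower. Thus the
deformations that are trivial over $V$, being locally trivial, are classified
by $H^1(\Theta)$. By \eqref{theta} and Riemann--Roch,
\[
\dim\Def-h^0(\Theta)=r-\chi(\Theta)=g+2\og-3 .
\]
The dimension of $B_m$ follows from \eqref{euler} and the exact sequence
\[
0\to H^0(\Theta)\to H^0(T_{\PP^N}|_{X_0})\to T_bB_m\to\Def\to0 .\qedhere
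\]
\end{proof}

\section{Towers with simple singularities}
\label{D}
\noindent
Consider a tower over $k$ whose divisors $D_1,\dots,D_n$ are pairwise disjoint.
Then $D_j$ lies in the smooth locus of $X_j$. Each of its points has
multiplicity at least $\ep$, because in characteristic two the derivative of a
power series has even order. We call the tower \textit{simple} if the $D_j$ are
disjoint and all these multiplicities are equal to $\ep$.

\begin{prop}\label{D1}
The simple towers form a dense open subset $B_m^\circ$ of $B_m$.
\end{prop}

\begin{proof}
The scheme $\D_j$ is smooth. So a closed subscheme of $\D_j$ is nowhere dense
if at each of its $k$-points it has a smaller tangent space than $\D_j$.

Let $l>j$, and let $x$ be a $k$-point of $\D_j$ that maps into $\D_l$. We apply
\eqref{free} with $R=k$ and $R'=k[t]/(t^2)$, prescribing
$\tilde f_j'(\tilde x)=0$ and $\tilde f_l'(\tilde x)=t$. This is a tangent
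vector to $\D_j$ that is not tangent to the inverse image of $\D_l$. Hence this
inverse image is nowhere dense in $\D_j$.

Outside these inverse images, $\X_j\to B_m$ is smooth. There we consider the
closed subscheme $\Sigma$ of $\D_j$ on which the $\ep$-jet of $f_j'$ along the
fibres vanishes. It does not depend on the coordinates, and its $k$-points are
the points of multiplicity greater than $\ep$. Given such a point $x$, we lift
$A_j$ and $x$ trivially to $k[t]/(t^2)$, and choose
\[
\tilde f_j=f_j+t\,(z_j-z_j(x))^{\ep+1}.
\]
Then $\tilde f_j'=f_j'+(\ep+1)\,t\,(z_j-z_j(x))^\ep$. Here $z_j-z_j(x)$ is a
local parameter, and $\ep+1$ is prime to $p$. So Lemma~\ref{C1} gives a vector
that is tangent to $\D_j$ but not to $\Sigma$.

Thus the points of $\D_j$ that violate simplicity in one of these two ways form
a nowhere dense closed subset. As $\D_j\to B_m$ is finite and flat, its image
is closed and nowhere dense.
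\end{proof}

We now determine the singularities of a simple tower. Let $Y$ be the
normalization of $X_0$. It is homeomorphic to $X_0$, since $Y\to X_n$ is purely
inseparable. Let $x\in D_j$ and $q=p^j$. For $0<i<j$ the function $f_i'$ is a
unit at $x$, so $f_i=z_{i-1}^p$ can serve as the coordinate $z_i$. Making these
choices successively, we get $z_i=u^{p^i}$ for $i<j$, and $f_j=u^q$, where
$u=z_0$. As $X_j$ is smooth at $x$, its local ring is $\O_{Y,x}^{\,q}$.
Therefore
\begin{equation}\label{local}
\O_{X_0,x}=\O_{Y,x}^{\,q}[u],\qquad\text{where }u\in\O_{Y,x}
\text{ and }\ord_x(du)=\ep .
\end{equation}

Any ring of the form \eqref{local} defines a plane branch $u^q=f(w)$, where $w$
is the $q$-th power of a local parameter of $Y$. The generator $du/f'(w)$ of
its dualizing module has order $\ep-q\ep=-2\de_j$ on $Y$. Hence the singularity
degree is $\de_j$, and the conductor is $\mathfrak m_{Y,x}^{2\de_j}$. In
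particular, the ring and the condition on $du$ depend only on the class of $u$
modulo $\mathfrak m_{Y,x}^{2g+3}$.

If $p>2$, then $u-u(x)=s^2$ for a formal parameter $s$, and the completion of
the ring is $k[[s^2,s^q]]$. If $p=2$, then $u-u(x)=as^2+bs^3+\cdots$ with
$b\neq0$, and $x$ is a double point whenever $a\neq0$.

\begin{thm}\label{D2}
The scheme $B_m$ is non-empty and irreducible.
\end{thm}

\begin{proof}
We construct an irreducible family that contains all simple towers. There is a
smooth projective family of curves over an irreducible smooth variety $M$ in
which every smooth curve of genus $\og$ occurs. For $\og=0$ we take a point,
for $\og=1$ the smooth plane cubics, and for $\og\geq2$ the tri-canonical
Hilbert scheme, which is smooth and irreducible by Deligne and
Mumford~\cite{DM}.

Let $M'$ parametrize a member $Y$ of this family together with pairwise
disjoint reduced divisors $E_1,\dots,E_n$ of degrees $m_1,\dots,m_n$. It is
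open in a fibre product of relative symmetric powers, so it is smooth and
irreducible. We put $E=\sum E_j$, and fix an invertible sheaf $L$ on the family
over $M$ whose degree on the fibres exceeds $2\og-2+(2g+3)\deg E$.

Let $W$ parametrize a point of $M'$ together with two sections
$\sigma_0,\sigma_1\in H^0(Y,L)$ such that, for every $x\in E$,
\[
\sigma_0(x)\neq0\qquad\text{and}\qquad\ord_x(du)=\ep,
\quad\text{where }u=\sigma_1/\sigma_0 .
\]
By the choice of $L$, for a given $\sigma_0$ the classes of $u$ modulo
$\mathfrak m_{Y,x}^{2g+3}$, $x\in E$, can be prescribed arbitrarily. The
vanishing of $du$ on $E$ thus imposes $\deg E$ independent linear conditions on
$\sigma_1$, and the remaining conditions are open and can be satisfied. So $W$
is obtained from $M'$ by passing twice to a dense open subset of a vector
bundle. In particular it is smooth and irreducible.

Let now $Y$, $E_j$ and $u$ denote the universal objects over $W$. Near $E_j$
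the divisor of the relative differential $du$ contains $\ep E_j$, and the
residual divisor meets $E_j$ in no fibre. So $E_j$ has a neighbourhood $V_j$,
disjoint from the other $E_l$, on which $u$ is regular and $du$ vanishes only
along $E_j$. For $i<j$ we define on $V_j$
\[
\O_{X_i}=\O_{Y^{(p^j)}}[z]/(z^{p^{j-i}}-u^{p^j}).
\]
On $V_j\setminus E_j$, where $u$ is an \'etale coordinate, the map
$z\mapsto u^{p^i}$ identifies this sheaf with $\O_{Y^{(p^i)}}$. Outside
$E_{i+1}\cup\dots\cup E_n$ we put $X_i=Y^{(p^i)}$.

These pieces glue to a sequence of $p$-covers that ends with $X_n=Y^{(p^n)}$.
The geometric fibres of $X_i$ are flat over those of $X_n$ and generically
integral, hence integral. We have obtained a projective tower over $W$. Its
divisor $D_j$ is $\ep$ times the Frobenius twist of $E_j$, so its fibres are
simple of type $m$. By \eqref{local} and the remarks following it, every simple
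tower of type $m$ occurs as a fibre.

Thus the non-empty irreducible variety $\Emb(X_0/W)$ maps onto $B_m^\circ$, and
the theorem follows from Proposition~\ref{D1}.
\end{proof}

\section{Universal fibrations by non-smooth curves}
\label{E}
\noindent
We write $Z_m$ for the universal curve $\X_0\subset\PP^N\times B_m$.

\begin{thm}\label{E1}
For each type $m$ for $(g,\og)$, the varieties $Z_m$ and $B_m$ are irreducible,
smooth and quasi-projective. The projection
\[
\pi_m:Z_m\longrightarrow B_m
\]
is a flat fibration of type $m$, all of whose fibres are integral curves of
arithmetic genus $g$ and geometric genus $\og$.

Almost every fibre has, for each $j$, exactly $m_j$ singular points of
singularity degree $\de_j$, and no other singularities. They are unibranch
double points. If $p>2$, they are analytically isomorphic to $y^2=x^{p^j}$.
\end{thm}

\begin{proof}
Both varieties are smooth by Theorem~\ref{C2}. The base is irreducible by
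Theorem~\ref{D2}, and then so is $Z_m$, being flat over $B_m$ with integral
fibres. The generic fibre is regular and carries a tower of type $m$. By
Propositions \ref{B1} and \ref{B3} this is the tower of its Frobenius
pullbacks, so $\pi_m$ has type $m$.

The singularities of the fibres over $B_m^\circ$ were described after
\eqref{local}. If $p=2$, we note in addition that on a dense open subset of $W$
the function $u-u(x)$ has order two at every $x\in E$.
\end{proof}

\begin{thm}\label{E2}
Let $p$ be any prime, and let $g>\og\geq0$.
\begin{enumerate}
\item[(i)] Every fibration with genera $(g,\og)$ is induced by exactly one of
the fibrations $\pi_m$, namely by the one of its own type. In particular, it is
birationally a base extension of $\pi_m$.
\item[(ii)] A fibration with genera $(g,\og)$ that induces $\pi_m$ has type
$m$.
\end{enumerate}
Consequently, the least number of fibrations with genera $(g,\og)$ that
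together induce all fibrations with these genera is the number of partitions of
$g-\og$ into parts taken from $\de_1,\de_2,\de_3,\dots$.
\end{thm}

\begin{proof}
(i) Let $C$ be the generic fibre, over the field $K$, and let $m$ be its type.
The curve $C$ has an invertible sheaf of degree $e$ defined over $K$. If
$g\geq2$ we take $\omega_C^{\otimes3}$. If $g=1$, then $\og=0$ and
$m=(1,0,\dots)$, and by \eqref{theta} we can take $\Theta$. A basis of global
sections embeds $C$ into $\PP^N_K$. With the tower of Proposition~\ref{B3} this
is a $K$-point of $B_m$, over which the fibre of $\pi_m$ is $C$. Conversely, if
$C$ is a fibre of $\pi_{m'}$, then it carries a tower of type $m'$, and so
$m'=m$.

(ii) For $g=1$ there is at most one type, so we assume $g\geq2$. Suppose that
$\psi:T'\to B'$ has type $m'$ and induces $\pi_m$ through a morphism $U\to B'$.
As $T'$ and $B'$ are smooth, $\psi$ is flat near every one-dimensional fibre.
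We may therefore replace $B'$ by the open set over which $\psi$ is flat with
geometrically integral fibres, since it contains the image of $U$. Then $\psi$
is projective, its dualizing sheaf being relatively ample.

Let $B'_0\subseteq B'$ be any dense open subset, small enough that by (i) its
fibres carry towers of type $m'$. Let $J$ be the image of $\Emb(T'/B')$ in $H$,
and let $J_0$ be the image of the part lying over $B_0'$. Since $\Emb(T'/B')$
is irreducible, $J_0$ is dense in $J$. Moreover $J_0\subseteq H_{m'}$, and $J$
contains the image of $U\subseteq B_m$. Taking closures in $H$ we get
\[
\overline{H_m}\subseteq\overline{J_0}\subseteq\overline{H_{m'}}.
\]
By Theorems \ref{C2} and \ref{D2} the two outer sets are irreducible of the
same dimension, so all three coincide. The constructible sets $H_m$ and
$H_{m'}$ are dense in the same irreducible set. Hence they meet, and $m=m'$.

By (ii), a collection that induces all fibrations contains a member of each
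type. By (i), one member of each type suffices.
\end{proof}

\noindent
\textbf{Remark.}
In the situation of (ii), with $g\geq2$, the constructible set $J_0$ contains a
dense open subset of $\overline{H_m}$. So almost every fibre of $\pi_m$ occurs
as a fibre of $\psi$ over any given dense open subset of $B'$.

\medskip
As all $\de_j$ are multiples of $\de_1$, we obtain:

\begin{cor}\label{E3}
Fibrations with genera $(g,\og)$ exist if and only if $\de_1$ divides $g-\og$.
In this case, one of them induces all the others if and only if $g-\og<\de_2$.
\end{cor}

For geometrically elliptic curves in characteristic two, the single universal
fibration of \cite{SS} thus has an analogue in genus three, and in no higher
genus. In genus four two fibrations are needed. Their general fibres have,
respectively, three ordinary cusps and one double point of singularity degree
three.

\begin{cor}\label{E4}
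Every type is the type of a fibration of a smooth surface over a curve. Thus a
non-increasing, non-constant sequence $g_0,g_1,\dots$ of non-negative integers
is the sequence of genera of the Frobenius pullbacks of such a fibration if and
only if the numbers \eqref{type} are non-negative integers.
\end{cor}

\begin{proof}
Let $b\in B_m^\circ$. At each singular point $x$ of the fibre over $b$, the map
$T_xZ_m\to T_bB_m$ has a two-dimensional kernel, so its image is a hyperplane.
We choose a smooth irreducible locally closed curve $\Gamma\subset B_m$ through
$b$ whose tangent line lies in none of these hyperplanes. Then the surface
$\pi_m^{-1}(\Gamma)$ has two-dimensional tangent spaces along the fibre over
$b$. By properness it is smooth after shrinking $\Gamma$. Its generic fibre
carries a tower of type $m$.
\end{proof}

\section{The bases of the universal fibrations}
\label{F}
\noindent
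The bases in \cite{SS} are affine spaces, because the curves have normal forms
with independent coefficients. The next theorem shows that in general no such
normal form exists, even for $\og=1$. We use the theorem of Sawin~\cite{Saw}
that the moduli space $\overline M_{1,n}$ of $n$-pointed curves of genus one is
not uniruled in characteristic $p$ if $n\geq p\geq11$.

\begin{thm}\label{F1}
{\rm(i)} The variety $B_m$ is unirational if $\og=0$. It is also unirational if
$\og=1$ and at most seven of the $m_j$ are non-zero, which is always the case
for $g\leq502$.

{\rm(ii)} Let $\og=1$ and $m_1=\dots=m_n=1$, where $n\geq p\geq11$. Then no
fibration with genera $(g,1)$ over a unirational base induces $\pi_m$.
\end{thm}

\begin{proof}
(i) We use the notation of the proof of Theorem~\ref{D2}. Every embedding of a
fibre of $X_0/W$ is given by an effective divisor $G$ of degree $e$ on
$Y\setminus E$ and a basis of the sections of $\O_{X_0}(G)$. Let $s$ be the
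number of non-zero $m_j$. Then $B_m$ is dominated by the product of an affine
space with a fibre product $M''$, over $M$, of $s+1$ symmetric powers of the
curve. If $\og=0$, then $M''$ is rational.

If $\og=1$ and $o\in Y$, then every effective divisor of degree $d>0$ belongs
to a linear system $|x+(d-1)o|$. So $M''$ is dominated by a product of
projective bundles over the variety of smooth plane cubics with $s+2$ marked
points. This variety is rational for $s+2\leq9$, since nine general points
impose independent conditions on cubics and lie on a smooth one. Finally,
$s\geq8$ implies $g-1\geq\sum_{j=1}^8(2^j-1)=502$.

(ii) Here each $D_j$ has degree one, so it is a section of $X_j$ and yields a
section of $X_n$. A tower with disjoint $D_j$ thus defines a morphism from its
base to $M_{1,n}$. The morphism $B_m^\circ\to M_{1,n}$ is surjective, because
$Y$ and the $E_j$ were arbitrary in the construction of $W$.

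Suppose that $\psi:T'\to B'$ has genera $(g,1)$ and induces $\pi_m$. By
Theorem~\ref{E2} and the remark after it, $\psi$ carries a tower of type $m$
with disjoint $D_j$ over a dense open subset $B_0'$, and the morphism
$B'_0\to M_{1,n}$ is dominant. If $B'$ were unirational, then so would be
$M_{1,n}$, contrary to Sawin's theorem.
\end{proof}

\begin{prop}\label{F2}
If a fibration over $B'$ induces $\pi_m$, then
$\dim B'\geq g+2\og-3+h^0(\Theta)$, where $\Theta$ is the tangent sheaf of a
general fibre of $\pi_m$.
\end{prop}

\begin{proof}
Let $\beta:U\to B'$ be the inducing morphism, and let $b\in U$. A tangent
vector in the kernel of $d\beta_b$ gives a trivial deformation of the fibre,
and hence of its tower, by Proposition~\ref{B1}. So the surjection
$T_bB_m\to\Def$ factors through the image of $d\beta_b$. Now we apply
Theorem~\ref{C2}.
\end{proof}

We finally return to the case $p=g=2$, $\og=1$. For non-zero modular invariant,
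\cite[Corollary~5.3]{SS} reaches a three-dimensional base at the cost of a
separable quadratic base extension. This extension can be avoided, and the
dimension cannot be lowered. Let $S\subset\PP^4$ be the cone over the twisted
cubic, with the affine chart $(u_0:u_1:u_2:u_3:v)=(1:x:x^2:x^3:y)$.

\begin{thm}\label{F3}
Let $p=2$. The hypersurface
\[
v^2+(a\,u_0+u_2)\,v+c\,u_0^2+a(1+b)\,u_2^2+b\,u_3^2=0
\]
in $S\times\A^3$, where $a,b,c$ are the coordinates of $\A^3$, is a fibration
over $\A^3$ with genera $(2,1)$. It induces every fibration with genera $(2,1)$
whose modular invariant is not identically zero. No fibration over a base of
smaller dimension has this property.
\end{thm}

\begin{proof}
The hypersurface misses the vertex of $S$. The partial derivative with respect
to $c$ is non-zero where $u_0\neq0$, and the one with respect to $b$ is
non-zero where $u_0=0$. So the hypersurface is smooth.

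By \cite[Theorems 2.1, 3.1 and 5.1]{SS}, the curve on $S$ with affine equation
\begin{equation}\label{normal}
y^2+(x^2+a_0)\,y+b_6x^6+b_4x^4+b_0=0
\end{equation}
is integral with genera $(2,1)$ if
$b_6(b_0+a_0^2b_4+a_0^3b_6+a_0^4b_6^2)\neq0$, and every generic fibre with
genera $(2,1)$ and non-zero modular invariant is of this form. Here we have
scaled their coefficient $a_2\neq0$ to $1$. In particular our hypersurface is a
fibration with genera $(2,1)$.

Given a generic fibre \eqref{normal}, we put $\theta=b_4+a_0(1+b_6)$ and
$a=a_0+\theta^2$, and substitute
\[
x\longmapsto x+\theta,\qquad y\longmapsto y+\theta x^2+a\theta+b_6\theta^4 .
\]
The equation keeps its shape. The coefficient $b_6$ is unchanged, $a_0$ becomes
$a$, and $b_4$ becomes $b_4+b_6\theta^2+\theta^2+\theta=a(1+b_6)$. This proves
the second assertion.

The general fibre of the unique $\pi_m$ has non-zero modular invariant, so a
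fibration with the stated property induces $\pi_m$. On the curve \eqref{normal}
the derivations $\partial/\partial x$ and $x\,\partial/\partial x$ that
annihilate $y$ are regular, both in the chart $(x,y)$ and in the chart
$(x^{-1},x^{-3}y)$. Hence $h^0(\Theta)\geq2$, and by Proposition~\ref{F2} the
base has dimension at least three.
\end{proof}

\end{document}
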